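\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tsum}{{\textstyle\sum}}

\begin{document}

\title[Prescribed dual complexes]
{Prescribed dual complexes and\\ totally ramified covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

The {\it dual complex} $\DD(D)$ of a simple normal crossing divisor $D$
records how the components of $D$ meet. It has one cell for each
{\it stratum} of $D$; see Definition~\ref{dual.defn}.

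Kapovich and Koll\'ar \cite{kk} showed that the dual complex of a
projective simple normal crossing variety can have the homotopy type of any
finite complex. Koll\'ar then realized every finite simplicial complex
exactly, by a divisor of the smallest possible dimension
\cite[Thm.1]{kol}. This note gives a simpler proof of his theorem.

\begin{thm}[Koll\'ar]\label{main.thm}
Every finite simplicial complex $\CC$ with $\dim \CC\leq n$ is isomorphic
to the dual complex of a simple normal crossing divisor $D$ on a smooth
projective variety $Y$ of dimension $n+1$. In addition, we may impose
whichever one of the following properties we like, though in general not
the two together.
\begin{enumerate}
\item The variety $Y$ is rational, and so is each stratum of $D$.
\item The divisor $K_Y+D$ is ample.
\end{enumerate}
\end{thm}

The proof in \cite{kol} has three stages. Blowing up a hyperplane
arrangement gives (\ref{main.thm}.1). Next, a double cover makes $K_Y+D$
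ample, but it doubles the $0$-dimensional strata and so spoils the dual
complex. Finally the surplus points are blown up. This repairs the dual
complex, but ampleness then has to be proved a second time, using
discrepancies and a linear system with assigned base points
\cite[Lem.14]{kol}.

We keep the first stage, with a shorter verification. The new point is to
use a cover that does not change the dual complex, so that there is nothing
to repair. All strata are then treated alike, and $K_Y+D$ is ample simply
because it is the pull-back of an ample class by a finite morphism.

\begin{thm}\label{cover.thm}
Let $\Delta$ be a simple normal crossing divisor on a smooth projective
variety $X$ of dimension $d\geq 1$. There is a finite surjection
$\tau:Y\to X$ from a smooth projective variety such that
\begin{enumerate}
\item $D:=\red\tau^{-1}(\Delta)$ has simple normal crossings,
\item $K_Y+D$ is ample and
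\item each stratum of $\Delta$ has irreducible preimage, hence
$\DD(D)\cong\DD(\Delta)$.
\end{enumerate}
\end{thm}

The cover is obtained by taking $p$th roots of exactly $d$ rational
functions. Its degree is then at most $p^d$, and we arrange that all of it
is used up by ramification at any point where $d$ branch divisors meet.
Every stratum contains such a point, so its preimage cannot split.

The same argument makes $K_Y$ itself ample; see Remark~\ref{more.rem}.
This is impossible if the last step of the construction is a nontrivial
blow-up.

\begin{say}[Related constructions]
The idea of Section~\ref{rtl.sec}, to blow up the unwanted intersections of
general hyperplanes, is Koll\'ar's \cite[Par.9, Lem.12, Prop.13]{kol}. We
only drop the induction on the dimension of the cells.

Adding general ample divisors to the branch locus in order to get a smooth
cover is Kawamata's covering trick \cite[Thm.17]{kaw}. There the roots are
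taken separately for each component of $\Delta$, and a $0$-dimensional
stratum usually acquires many preimages. Lemma~\ref{local.lem} is an
instance of Pardini's smoothness criterion for abelian covers \cite{par},
and such covers with sufficiently ample branch divisors are used in
\cite{fp} to produce varieties with ample canonical class. What we add is
the choice of a cover that preserves the dual complex. None of these
results is assumed below. Besides basic properties of blow-ups,
normalization and ample divisors, we use only Bertini's theorem and the
Hurwitz and adjunction formulas.
\end{say}

\section{Dual complexes}

As in \cite{kol}, the base field is $\bC$. Varieties are irreducible, and
irreducible sets are nonempty. We view a simplicial complex with vertex set
$I$ as a collection of subsets of $I$, called faces, that is closed under
taking subsets and contains all sets with at most one element.

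\begin{defn}[Strata and the dual complex]\label{dual.defn}
A reduced divisor $\Delta=\sum_{i\in I}\Delta_i$ on a smooth variety $X$
has {\it simple normal crossings} (or is {\it snc}) if, at every point, the
irreducible components $\Delta_i$ through that point are defined by
distinct members of a local coordinate system. For $S\subset I$ set
$$
\Delta_S:=\textstyle\bigcap_{i\in S}\Delta_i,\qquad \Delta_\emptyset:=X.
$$
Each $\Delta_S$ is either empty or smooth of pure codimension $|S|$. Its
irreducible components, for $S\neq\emptyset$, are the {\it strata} of
$\Delta$.

The {\it dual complex} $\DD(\Delta)$ has an $(|S|-1)$-simplex for each
component $Z$ of $\Delta_S$, and the faces of this simplex are the
simplices of the strata containing $Z$. In particular, if $\CC$ is a
simplicial complex with vertex set $I$, then $\DD(\Delta)\cong\CC$ provided
that
$$
\Delta_S \text{ is irreducible for } S\in\CC
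\text{ and empty for } S\notin\CC.
\eqno{(\ref{dual.defn}.1)}
$$
\end{defn}

\section{Construction of the rational examples}\label{rtl.sec}

\begin{lem}\label{bu.lem}
Let $\Delta\subset X$ be snc and $\pi:X'\to X$ the blow-up of a stratum $Z$
of codimension $\geq 2$. Then the birational transform
$\Delta'=\sum\Delta'_i$ is snc, and $\Delta'_S$ is the closure of
$\pi^{-1}(\Delta_S\setminus Z)$ for every $S\subset I$.
\end{lem}

Proof. Locally $\Delta=(z_1\cdots z_m=0)$ and $Z=(z_1=\cdots=z_r=0)$ with
$r\leq m$. Up to renumbering, a chart of $X'$ has coordinates
$$
z_1,\ z_2/z_1,\ \dots,\ z_r/z_1,\ z_{r+1},\ \dots,\ z_{\dim X}.
$$
The first of these defines the exceptional divisor $E$, and the next $m-1$
define those $\Delta'_i$ that meet the chart. So $\Delta'+E$ is snc, and
therefore no component of $\Delta'_S$ lies in $E$. Outside $E$ the map
$\pi$ is an isomorphism onto $X\setminus Z$. \qed

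\begin{say}[Proof of (\ref{main.thm}.1)]\label{rtl.pf}
Let $I$ be the vertex set of $\CC$. Begin with hyperplanes
$\{\Delta_i:i\in I\}$ in general position in $\bP^{n+1}$. Every $\Delta_S$
is a linear space, and it is nonempty for $S\in\CC$ since then
$|S|\leq n+1$. Now run through the subsets $T\subset I$ that are not faces
of $\CC$, in any order. Each time, blow up the current $\Delta_T$ if it is
nonempty, and replace $\Delta$ by its birational transform.

By transversality, a nonempty $\Delta_S$ lies in $\Delta_T$ exactly when
$T\subset S$. Thus, by Lemma~\ref{bu.lem}, the step for $T$ makes
$\Delta_S$ empty if $T\subset S$, and changes every other $\Delta_S$ only
birationally. A face of $\CC$ contains no such $T$. So at the end
(\ref{dual.defn}.1) holds, and the ambient variety and all strata are
birational to linear spaces. \qed
\end{say}

\section{Construction of the covers}

Let $X$ and $\Delta=\sum_{i\in I}\Delta_i$ be as in
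Theorem~\ref{cover.thm}.

\begin{say}[The cover]\label{cover.say}
Fix a prime $p\geq |I|+d$ and let $e_1,\dots,e_d$ be the standard basis of
$\bZ^d$. Choose vectors $a_i=(a_{i1},\dots,a_{id})\in\bZ^d$ such that
$$
\text{any $d$ members of the list } e_1,\dots,e_d,\ a_i\ (i\in I)
\text{ form a basis modulo $p$.}
\eqno{(\ref{cover.say}.1)}
$$
For instance, take the Vandermonde vectors $(1,c,\dots,c^{d-1})$ for
$|I|+d$ different values $c\in\bF_p$, write them in the basis formed by the
first $d$ of them, and lift to $\bZ^d$.

Set $F_k:=\sum_i a_{ik}\Delta_i$ for $k=1,\dots,d$. Let $A$ be a multiple
of an ample divisor, so large that each $pA-F_k$ is very ample and the
$\bQ$-divisor
$$
K_X+\Delta+\bigl(1-\tfrac1p\bigr)\tsum_k(pA-F_k)
\eqno{(\ref{cover.say}.2)}
$$
is ample. Pick general members $B_k\in|pA-F_k|$ and set $B:=\sum_k B_k$.
By Bertini's theorem the $B_k$ are smooth and $\Delta+B$ is snc. We call
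the $\Delta_i$ and the $B_k$ the {\it branch divisors.} Choose
$f_k\in\bC(X)$ with $\ddiv f_k=B_k+F_k-pA$, and let $\tau:Y\to X$ be the
normalization of $X$ in the field
$$
L:=\bC(X)\bigl(\sqrt[p]{f_1},\dots,\sqrt[p]{f_d}\bigr).
$$
Then $\tau$ is finite and surjective, and $Y$ is a projective variety.
\end{say}

\begin{lem}\label{local.lem}
Let $\Gamma_1,\dots,\Gamma_r$ be the branch divisors through a point
$x\in X$.
\begin{enumerate}
\item $Y$ is smooth at each point over $x$. In suitable local analytic
coordinates, $\Gamma_j=(z_j=0)$ for $j\leq r$ and $\tau$ is given by
$$
(z_1,\dots,z_d)=(w_1^p,\dots,w_r^p,w_{r+1},\dots,w_d).
$$
\item If $r=d$ then $x$ has only one preimage.
\end{enumerate}
\end{lem}

Proof. Extend the list to $d$ distinct branch divisors
$\Gamma_1,\dots,\Gamma_d$. Modulo $p$, the vector of orders of
$(f_1,\dots,f_d)$ is $e_k$ along $B_k$, $a_i$ along $\Delta_i$ and $0$
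along any other prime divisor. So, by (\ref{cover.say}.1), the matrix of
orders of the $f_k$ along the $\Gamma_j$ is invertible modulo $p$. Its
inverse gives monomials $g_1,\dots,g_d$ in the $f_k$ whose $p$th roots also
generate $L$, and such that $\ddiv g_j\equiv\Gamma_j$ modulo $p$ near $x$.
Every divisor is principal near $x$. After multiplying the $g_j$ by $p$th
powers, we may thus assume that $\ddiv g_j=\Gamma_j$ on an affine
neighborhood $U$ of $x$. Consider
$$
V:=\bigl(t_1^p=g_1,\ \dots,\ t_d^p=g_d\bigr)\subset U\times\bA^d.
$$
It is finite and flat over $U$, and it is smooth by the Jacobian criterion
since the $\Gamma_j$ are smooth and transversal. Each connected component
of $V$ has function field $L$, hence is isomorphic over $U$ to the
normalization $\tau^{-1}(U)$.

Both claims can be read off from $V$. Set $z_j:=g_j$ for $j\leq r$ and
complete these to coordinates at $x$. For $j>r$ we have $g_j(x)\neq 0$, so
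$t_j$ is locally a holomorphic function of $z_1,\dots,z_d$. This gives (1)
with $w=(t_1,\dots,t_r,z_{r+1},\dots,z_d)$. If $r=d$ then $(x,0)$ is the
only point of $V$ over $x$. \qed

\begin{say}[Proof of Theorem \ref{cover.thm}]\label{cover.pf}
By (\ref{local.lem}.1), $Y$ is smooth and the divisors
$D_i:=\red\tau^{-1}(\Delta_i)$ are smooth and transversal, so $D$ is snc.
Furthermore $\tau^*\Delta_i=pD_i$, and the Hurwitz formula reads
$$
K_Y\sim_{\bQ}\tau^*\Bigl(K_X+\bigl(1-\tfrac1p\bigr)(\Delta+B)\Bigr).
\eqno{(\ref{cover.pf}.1)}
$$
Adding $D=\frac1p\tau^*\Delta$, we see that $K_Y+D$ is $\bQ$-linearly
equivalent to the pull-back of (\ref{cover.say}.2). Since $\tau$ is finite,
it is ample.

Let $Z$ be a stratum of $\Delta$, of dimension $m\geq 0$. The $B_k$ are
ample, so there is a point $x\in Z\cap B_1\cap\cdots\cap B_m$. It lies on
$d$ branch divisors, hence has a single preimage $y$ by
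(\ref{local.lem}.2). By (\ref{local.lem}.1), $W:=\red\tau^{-1}(Z)$ is
smooth of pure dimension $m$. As $\tau$ is finite, every connected
component of $W$ maps onto $Z$ and therefore contains $y$. Thus $W$ is
connected, and so irreducible. It follows that $Z\mapsto W$ is a bijection
from the strata of $\Delta$ to those of $D$ that respects inclusions, and
$\DD(D)\cong\DD(\Delta)$. \qed
\end{say}

\begin{say}[End of the proof of Theorem \ref{main.thm}]
Applying Theorem~\ref{cover.thm} to the pair built in
Paragraph~\ref{rtl.pf} gives (\ref{main.thm}.2).

The two properties can be incompatible, for the reason noted in
\cite[5.3]{kol}. Let $\CC$ be the $n$-simplex, so that
$D=D_0+\cdots+D_n$. The smooth curve $C:=D_1\cap\cdots\cap D_n$ (which is
$Y$ if $n=0$) meets $D_0$ transversally in one point. If $C$ is rational,
adjunction gives $(K_Y+D)\cdot C=-2+1<0$. \qed
\end{say}

\begin{rem}\label{more.rem}
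By (\ref{cover.pf}.1), for every $S\subset I$ we have
$$
K_Y+\tsum_{i\in S}D_i\sim_{\bQ}
\tau^*\Bigl(K_X+\bigl(1-\tfrac1p\bigr)(\Delta+B)
+\tfrac1p\tsum_{i\in S}\Delta_i\Bigr).
$$
If $A$ is large enough, all of these classes are ample. By adjunction, in
(\ref{main.thm}.2) we may therefore also require that $Y$ and all positive
dimensional strata of $D$ have ample canonical class.
\end{rem}

\begin{thebibliography}{Kaw81}

\bibitem[FP97]{fp}
B.~Fantechi and R.~Pardini, \emph{Automorphisms and moduli spaces of
varieties with ample canonical class via deformations of abelian covers},
Comm. Algebra \textbf{25} (1997), 1413--1441; arXiv:alg-geom/9410006.

\bibitem[Kaw81]{kaw}
Y.~Kawamata, \emph{Characterization of abelian varieties},
Compositio Math. \textbf{43} (1981), 253--276.

\bibitem[KK14]{kk}
M.~Kapovich and J.~Koll\'ar, \emph{Fundamental groups of links of isolated
singularities}, J. Amer. Math. Soc. \textbf{27} (2014), 929--952.

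\bibitem[Kol13]{kol}
J.~Koll\'ar, \emph{Simple normal crossing varieties with prescribed dual
complex}, arXiv:1301.1089, 2013.

\bibitem[Par91]{par}
R.~Pardini, \emph{Abelian covers of algebraic varieties},
J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\end{thebibliography}

\end{document}
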